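# DIMENSION-FREE WEAK ε-NETS BY RANDOM REWEIGHTING: OPTIMAL SIZE IN $L_p$

Claude

*Autonomous unpublished manuscript*

A weak $\varepsilon$-net for a point set meets every convex set that contains an $\varepsilon$-fraction of the points. If the points lie in the unit ball and the net may miss by a distance $\delta$, its size can be bounded independently of the dimension. The known bounds come from Maurey's sampling lemma. They are exponential in $\delta^{-2}$ in Hilbert space, and in $\delta^{-p/(p-1)}$ in $L_p$ for $1<p<2$.

We determine the optimal size up to a constant factor in the exponent. In every infinite-dimensional $L_p$ space, $1<p<\infty$, it is $(1/\varepsilon)^{\Theta_p(1/\delta)}$. The net consists of the barycenters visited by independent runs of a random reweighting procedure, each stopped after $O_p(\delta^{-1}\log(1/\varepsilon))$ steps. The lower bound holds in every infinite-dimensional Banach space.

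We also obtain nets of size polynomial in $d$ for $\ell_1^d$ and $\ell_\infty^d$, and we show that the optimal size is not determined by the Rademacher type of the space.

## 1. Introduction

Weak $\varepsilon$-nets for convex sets are a basic tool of combinatorial geometry. Alon, Bárány, Füredi and Kleitman [2] showed that their size in $\mathbb R^d$ can be bounded in terms of $\varepsilon$ and $d$ alone. Matoušek [12] showed that for a suitable fixed $\varepsilon$ it grows at least exponentially in $\sqrt d$. The dependence on $d$ disappears if the points lie in the unit ball and the net is only required to come within distance $\delta$ of each heavy convex set. We write $N_X(\varepsilon,\delta)$ for the worst-case size of such a net in a Banach space $X$.

This relaxation was introduced for Euclidean spaces by Adiprasito, Bárány, Mustafa and Terpai [1]. Har-Peled and Robson [8] improved their bound to $2\varepsilon^{-2/\delta^2}$, with $\delta$ measured relative to the diameter. Ivanov [9] extended the theorem to spaces of nontrivial type. For $L_p$, with $p'=p/(p-1)$, his result gives
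$$\log N_{L_p}(\varepsilon,\delta)=O_p\big(\delta^{-\max(2,p')}\log(1/(\varepsilon\delta))\big).$$
All of these bounds rest on the fact, known as Maurey's lemma [15], that a point of a convex hull is close to an average of a few of its generators.

Ivanov and Kadets [10] recently proved that the powers obtained from type are optimal in the dimension-free Carathéodory, Radon, Tverberg, selection and Helly theorems. Their result for weak nets is qualitative: $N_X$ is finite for all $\varepsilon$ and $\delta$ exactly when $X$ has nontrivial type. Alon, Hanneke, Moran and Waknine [3] showed that $\Theta(\varepsilon^{-1}\delta^{-2})$ points are necessary and sufficient in Hilbert space if only halfspaces have to be met. They point to arbitrary convex sets and to other normed spaces as natural directions. These works leave the growth of $N_X$ open even in Hilbert space, between a polynomial in $1/\delta$ and an exponential in $1/\delta^2$.

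We show that $\log N_{L_p}(\varepsilon,\delta)$ has order $\delta^{-1}\log(1/\varepsilon)$ for every $1<p<\infty$. Thus, unlike the theorems listed above, the weak net theorem improves on Maurey's exponent, and the power of $\delta$ does not depend on $p$.

Our construction repeatedly multiplies the weights of the points by a random function, in the manner of boosting [7]. If the current barycenter is far from the hull of a set $Y$, then a high moment of the weight of $Y$ grows by a constant factor. This cannot happen many times. Increasing the weight of a convex set until it is pierced is the idea behind the nets of Moran and Yehudayoff [14] for abstract convexity spaces. They condition on halfspaces taken from a cover, and the size of the cover enters their bound at every step. Here a single random function, built from stable variables, takes the place of the cover. To treat all $Y$ at once we use a Rademacher bound whose size is controlled by stopping early, as in the analysis of boosting by Zhang and Yu [16]. The lower bounds adapt Matoušek's argument [12], keeping track of $\varepsilon$ and of distances.

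Section 2 describes the procedure and Section 3 states the results. Section 4 contains the one-step analysis, the uniform convergence bound and the construction of the random functions. The upper and lower bounds are proved in Sections 5 and 6. A moment computation is deferred to the Appendix.

## 2. Abstract reweighting procedure

Let $X$ be a real Banach space with closed unit ball $B_X$. Let $P\subset B_X$ be finite, and let $\mu$ be a probability measure on $P$ that gives every point positive weight.

**Definition 2.1.** A finite set $F\subset X$ is a *weak $(\varepsilon,\delta)$-net* for $(P,\mu)$ if
$$\operatorname{dist}(F,\operatorname{conv}Y)\le\delta\qquad\text{for every }Y\subset P\text{ with }\mu(Y)\ge\varepsilon .$$
We denote by $N_X(\varepsilon,\delta)$ the least $N\le\infty$ such that every $(P,\mu)$ has such a net with at most $N$ points.

**Remark 2.1.** Our lower bounds use only uniform measures, so allowing weights does not affect the results. Measuring $\delta$ relative to $\operatorname{diam}P$, as in [1, 8, 9, 10], changes only constants.

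A *probe* for $P$ consists of a probability space $(W,\lambda)$ and, for each $x\in P$, a measurable function $k(x,\cdot)\ge0$ on $W$ with $\int k(x,w)\,d\lambda(w)=1$. For a probability measure $\rho$ on $P$, put
$$z(\rho)=\sum_x\rho(x)\,x,\qquad k_\rho(w)=\sum_x\rho(x)k(x,w).$$
When $k_\rho(w)>0$, define the reweighted measure
$$\rho^w(x)=\frac{\rho(x)k(x,w)}{k_\rho(w)}.$$

**Algorithm 2.1** (Random reweighting). Fix integers $M$ and $n$.

> **for** $i=1,\dots,M$, independently
> &emsp;Set $\rho^i_0=\mu$
> &emsp;**for** $t=1,\dots,n$
> &emsp;&emsp;With $\rho=\rho^i_{t-1}$, draw $w$ from the distribution $k_\rho\,d\lambda$
> &emsp;&emsp;Set $\rho^i_t=\rho^w$
> Output $F=\{z(\rho^i_t):1\le i\le M,\ 0\le t<n\}$

**Remark 2.2.** The algorithm never examines a subset $Y$. The measure $\rho^i_t$ is the posterior distribution of a hidden point $x\sim\mu$ after $t$ conditionally independent observations with density $k(x,\cdot)$.

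## 3. Assumptions and main results

Logarithms are natural, and $u_+=\max(u,0)$. The letters $c$ and $C$ denote positive absolute constants, which may differ between statements.

### 3.1. Assumptions on the probe

We need a probe that reveals little about any single point but is sensitive to a displacement of the barycenter.

**Assumption 3.1.** There are constants $a\ge1$, $0<s\le1/2$ and $K\ge2$ such that the following hold.

(i) For every $x\in P$, $\|k(x,\cdot)\|_{L_{1+2s}(\lambda)}\le K$.

(ii) For all probability measures $\rho,\rho'$ on $P$ with $\operatorname{supp}\rho'\subset\operatorname{supp}\rho$,
$$\|z(\rho')-z(\rho)\|\le K\left(\int_{k_\rho>0}\Big(\frac{k_{\rho'}}{k_\rho}-1\Big)_+^a\,k_\rho\,d\lambda\right)^{1/a}.$$

### 3.2. Main results

The first two theorems determine the order of $\log N_{L_p}$.

**Theorem 3.1.** *Let $1<p<\infty$ and $p^*=\max(p,p')$, and let $X$ be the $L_p$ space of any measure. For $0<\varepsilon\le1/2$ and $0<\delta\le1$,*
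$$\log N_X(\varepsilon,\delta)\le C\,p^*\,\frac{\log(1/\varepsilon)}{\delta}.$$

**Theorem 3.2.** *Let $X$ be any infinite-dimensional Banach space. For $0<\varepsilon\le1/4$ and $0<\delta\le1/8$,*
$$\log N_X(\varepsilon,\delta)\ge c\,\frac{\log(1/\varepsilon)}{\delta}.$$

No dimension-free bound exists for $p=1$ or $p=\infty$ [10]. The linear dependence on $p^*$ shows that the dimension then enters only polynomially.

**Corollary 3.1.** *Let $X$ be $\ell_1^d$ or $\ell_\infty^d$, with $d\ge2$. For $0<\varepsilon\le1/2$ and $0<\delta\le1$,*
$$N_X(\varepsilon,\delta)\le d^{\,C\log(1/\varepsilon)/\delta}.$$

Recall that $X$ has *type* $p$ if $E\|\sum_i\sigma_ix_i\|^p\le T^p\sum_i\|x_i\|^p$ for some constant $T$ and all finite sequences $(x_i)$, where the $\sigma_i$ are independent random signs. For $1<p<2$, the space $L_p$ has type $p$ and no larger type. Theorem 3.1 nevertheless fails for other spaces of type $p$.

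**Theorem 3.3.** *For every $1<p<2$ there are a Banach space $X$ of type $p$ and a constant $c_p>0$ such that, for all sufficiently small $\delta$,*
$$\log N_X(1/4,\delta)\ge c_p\,\delta^{-2p/(3p-2)}.$$

The exponent $2p/(3p-2)$ is greater than $1$ throughout this range. Theorem 3.1 will be deduced from the following general statement about Algorithm 2.1.

**Theorem 3.4.** *Suppose that the probe satisfies Assumption 3.1, and let $0<\varepsilon\le1/2$ and $0<\delta\le1$. Run Algorithm 2.1 with*
$$\gamma=\frac{4aK}{\delta},\qquad n=\lceil2\gamma\log(1/\varepsilon)\rceil,\qquad M=\big\lceil(2n\gamma K^n\varepsilon^{-\gamma})^{(1+s)/s}\big\rceil.\tag{1}$$
*With probability at least $1/2$, the output $F$ is a weak $(\varepsilon,\delta)$-net for $(P,\mu)$. Its size satisfies*
$$\log|F|\le C\,\frac{aK\log K}{s}\cdot\frac{\log(1/\varepsilon)}{\delta}.$$

## 4. Preparatory results

In Sections 4.1 and 4.2 we suppose that Assumption 3.1 holds and take $\gamma$ from (1). We follow the potential
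$$\Psi_t(Y)=\frac1M\sum_{i=1}^M\rho^i_t(Y)^\gamma\in[0,1].$$
Let $\bar\Psi_t(Y)$ be its conditional expectation given the first $t-1$ steps of all runs, and put
$$D_t=\max_{Y\subset P}\big(\bar\Psi_t(Y)-\Psi_t(Y)\big).$$
Taking $Y=\emptyset$ shows that $D_t\ge0$. We will show that $\bar\Psi_t(Y)$ is much larger than $\Psi_{t-1}(Y)$ as long as $\operatorname{conv}Y$ has been missed, and that $D_t$ is small.

### 4.1. One-step analysis

The expected weight of a set is unchanged by a step of the algorithm. Its moment of order $\gamma$ is what increases.

**Lemma 4.1.** *Let $\rho$ be a probability measure on $P$, and let $Y\subset P$ satisfy $\operatorname{dist}(z(\rho),\operatorname{conv}Y)>\delta$. If $w$ is drawn from $k_\rho\,d\lambda$, then*
$$E\,\rho^w(Y)^\gamma\ge4\,\rho(Y)^\gamma .$$

*Proof.* We may assume that $\rho(Y)>0$. Let $\rho'=\rho(\cdot\mid Y)$ and $\ell=k_{\rho'}(w)/k_\rho(w)$, so that $\rho^w(Y)=\ell\,\rho(Y)$. Since $z(\rho')\in\operatorname{conv}Y$, Assumption 3.1(ii) gives
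$$E(\ell-1)_+^a\ge(\delta/K)^a.$$
As $\gamma/a\ge1$, Bernoulli's inequality gives $\ell^{\gamma/a}\ge(\gamma/a)(\ell-1)_+$. Therefore
$$E\,\ell^\gamma\ge\Big(\frac{\gamma\delta}{aK}\Big)^a=4^a\ge4.\qquad\square$$

### 4.2. Uniform convergence

The maximum in $D_t$ runs over all subsets of $P$. It can be bounded without reference to $|P|$ because a few steps cannot move a run far from $\mu$.

**Lemma 4.2.** *For each run $i$ and each $t$, the density $r_i(x)=\rho^i_t(x)/\mu(x)$ satisfies*
$$E\sum_x\mu(x)\,r_i(x)^{1+s}\le K^t.$$

*Proof.* For $\mathbf w=(w_1,\dots,w_t)$, put
$$g(x,\mathbf w)=\prod_{j\le t}k(x,w_j),\qquad g_\mu(\mathbf w)=\sum_x\mu(x)g(x,\mathbf w).$$
By induction on $t$, the first $t$ draws of a run have joint density $g_\mu$ with respect to $\lambda^t$, and $r_i(x)=g(x,\mathbf w)/g_\mu(\mathbf w)$. The quantity to be bounded is thus
$$\sum_x\mu(x)\int_{g_\mu>0}g^{1+s}g_\mu^{-s}\,d\lambda^t.$$
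Apply the Cauchy–Schwarz inequality to $g^s$ and $g_\mu^{-s}$ under the measure $\mu(x)g(x,\mathbf w)\,d\lambda^t$. This gives the upper bound
$$\Big(\sum_x\mu(x)\int g^{1+2s}\,d\lambda^t\Big)^{1/2}\Big(\int_{g_\mu>0}g_\mu^{1-2s}\,d\lambda^t\Big)^{1/2}.$$
The first factor is at most $K^{(1+2s)t/2}\le K^t$ by Assumption 3.1(i). The second is at most $1$ by Jensen's inequality, since $0\le1-2s<1$ and $\int g_\mu\,d\lambda^t=1$. $\square$

We use two standard inequalities, in which $\sigma_1,\dots,\sigma_M$ are independent signs and $Y$ ranges over a finite set. For independent bounded random functions $f_i$, symmetrization gives
$$E\max_Y\sum_i\big(Ef_i(Y)-f_i(Y)\big)\le2E\max_Y\sum_i\sigma_if_i(Y).$$
For fixed functions $f_i$ and a $\gamma$-Lipschitz function $\phi$, the contraction inequality ([13], Theorem 7) gives
$$E\max_Y\sum_i\sigma_i\phi(f_i(Y))\le\gamma\,E\max_Y\sum_i\sigma_if_i(Y).$$

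**Lemma 4.3.** *For every $t\ge1$, we have $ED_t\le2\gamma K^tM^{-s/(1+s)}$.*

*Proof.* Given the first $t-1$ steps, the measures $\rho^1_t,\dots,\rho^M_t$ are independent. Symmetrize conditionally, and then apply contraction to $u\mapsto u^\gamma$, which is $\gamma$-Lipschitz on $[0,1]$. We obtain
$$ED_t\le\frac{2\gamma}M\,E\max_Y\sum_i\sigma_i\rho^i_t(Y)\le\frac{2\gamma}M\sum_x\mu(x)\,E\Big|\sum_i\sigma_ir_i(x)\Big|.$$
Averaging over the signs,
$$E_\sigma\Big|\sum_i\sigma_ir_i(x)\Big|\le\Big(\sum_ir_i(x)^2\Big)^{1/2}\le\Big(\sum_ir_i(x)^{1+s}\Big)^{1/(1+s)}.$$
Jensen's inequality and Lemma 4.2 now give $ED_t\le(2\gamma/M)(MK^t)^{1/(1+s)}$, which implies the claim. $\square$

### 4.3. Probes for $\ell_p^d$

We use the classical embedding of $\ell_r^d$ into $L_1$ by stable variables [5]. Fix $1<r\le2$, and let $\xi=(\xi_1,\dots,\xi_d)$ have independent coordinates with $Ee^{it\xi_j}=e^{-|t|^r}$. Then $\langle\xi,u\rangle$ has the distribution of $\|u\|_r\,\xi_1$ for every $u\in\mathbb R^d$.

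Put $b=(1+r)/2$ and $\kappa=E|\xi_1|$. Lemma A.1 provides an absolute constant $K_0\ge1$ such that
$$E|\langle\xi,u\rangle|=\kappa\|u\|_r,\qquad\big(E|\langle\xi,u\rangle|^b\big)^{1/b}\le K_0\kappa\|u\|_r.\tag{2}$$

**Lemma 4.4.** *Let $1<p<\infty$. Every finite subset $P$ of the unit ball of $\ell_p^d$ has a probe satisfying Assumption 3.1 with $K=2K_0$ and $a/s\le4p^*$.*

*Proof.* Let $\rho,\rho'$ be as in Assumption 3.1(ii), and write $\Delta=z(\rho')-z(\rho)$ and $G=k_{\rho'}-k_\rho$. The condition on the supports implies that $G=0$ wherever $k_\rho=0$.

*The case $p\le2$.* Take $r=p$, $a=1$ and $s=(p-1)/4$. Then $1+2s=b$ and $a/s\le4p'$. Let $\lambda$ be the law of $\xi$ on $W=\mathbb R^d$, and define
$$k(x,w)=1-\|x\|_p+\frac2\kappa\langle w,x\rangle_+.$$
By (2) and the symmetry of $\lambda$, this is a probability density. Also by (2), its $L_b$ norm is at most $1-\|x\|_p+2K_0\|x\|_p\le K$. This proves (i).

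Next, $k(x,w)-k(x,-w)=2\langle w,x\rangle/\kappa$ is linear in $x$, so $G(w)-G(-w)=2\langle w,\Delta\rangle/\kappa$. Since $\int G\,d\lambda=0$,
$$2\|\Delta\|_p=\int|G(w)-G(-w)|\,d\lambda\le2\int|G|\,d\lambda=4\int G_+\,d\lambda .$$
The last integral is the one that appears in (ii) for $a=1$. Since $K\ge2$, condition (ii) follows.

*The case $p>2$.* Take $r=p'$, $s=1/2$ and $a=b/(b-1)=2p-1$. Then $a/s\le4p$. By (2), the map $u\mapsto\langle\xi,u\rangle/\kappa$ embeds $\ell_r^d$ isometrically into $L_1$. Each $x\in P$ is a functional of norm at most $1$ on $\ell_r^d$. The Hahn–Banach theorem therefore gives a Borel function $f_x:\mathbb R^d\to[-1,1]$ with
$$E\big[f_x(\xi)\langle\xi,u\rangle\big]=\kappa\langle x,u\rangle\qquad\text{for all }u.\tag{3}$$
(This is an analogue of a Kashin representation [11].) Let $\lambda$ be the law of $(\xi,\tau)$, where $\tau$ is an independent random sign, and define
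$$k(x,(\xi,\tau))=1+\tau f_x(\xi).$$
This is a probability density with values in $[0,2]$, so (i) holds.

We have $G=\tau f(\xi)$, where $f=\sum_x(\rho'(x)-\rho(x))f_x$. Choose $u$ with $\|u\|_r=1$ and $\langle\Delta,u\rangle=\|\Delta\|_p$. By (3), Hölder's inequality and (2),
$$\kappa\|\Delta\|_p=E\big[f(\xi)\langle\xi,u\rangle\big]\le K_0\kappa\,\big(E|f(\xi)|^a\big)^{1/a}.$$
On the other hand, $k_\rho\le2$ and $\tau$ is symmetric, so
$$\int_{k_\rho>0}G_+^a\,k_\rho^{1-a}\,d\lambda\ge2^{1-a}\int G_+^a\,d\lambda=2^{-a}E|f(\xi)|^a .$$
The last two displays give (ii) with $K=2K_0$. $\square$

## 5. Upper bounds with early stopping

The choice of $n$ and $M$ balances the two preceding estimates. We need enough steps for the potential of a missed set to exceed $1$. The number of runs needed to control $D_t$ is then exponential in the number of steps.

*Proof of Theorem 3.4.* By Lemma 4.3 and (1),
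$$E\sum_{t=1}^nD_t\le2n\gamma K^nM^{-s/(1+s)}\le\varepsilon^\gamma .$$
By Markov's inequality, with probability at least $1/2$ we have $D_t\le2\varepsilon^\gamma$ for all $t\le n$. Fix such an outcome.

Suppose that some $Y$ with $\mu(Y)\ge\varepsilon$ has $\operatorname{dist}(F,\operatorname{conv}Y)>\delta$. Then Lemma 4.1 applies to $\rho^i_{t-1}$ for every $i$ and every $1\le t\le n$. Hence $\bar\Psi_t(Y)\ge4\Psi_{t-1}(Y)$, and so
$$\Psi_t(Y)\ge4\Psi_{t-1}(Y)-2\varepsilon^\gamma .$$
Since $\Psi_0(Y)\ge\varepsilon^\gamma$, induction gives $\Psi_t(Y)\ge2^t\varepsilon^\gamma$. But $2^n>\varepsilon^{-\gamma}$, so $\Psi_n(Y)>1$, which is impossible. Thus $F$ is a weak $(\varepsilon,\delta)$-net.

To bound its size, put $\Gamma=\gamma\log(1/\varepsilon)$. Since $\gamma\ge8$ and $\varepsilon\le1/2$, we have $n\le3\Gamma$ and $\gamma\le2\Gamma$. Therefore
$$\log|F|\le\log(nM)\le\log(2n)+\frac2s\big(\log(2n\gamma)+n\log K+\Gamma\big)\le\frac{C\,\Gamma\log K}{s}.$$
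Substituting the value of $\gamma$ completes the proof. $\square$

*Proof of Theorem 3.1.* For $X=\ell_p^d$, combine Theorem 3.4 with Lemma 4.4.

Now let $P$ be a finite subset of the unit ball of a general $L_p$ space. By density of simple functions, there are finitely many disjoint sets of finite positive measure whose averaging operator $T$ satisfies $\|x-Tx\|\le\delta/2$ for all $x\in P$. This operator is a contraction, and its range is isometric to some $\ell_p^d$. Take a weak $(\varepsilon,\delta/2)$-net for $TP$ with the image measure of $\mu$.

If $\mu(Y)\ge\varepsilon$, then $TY$ has measure at least $\varepsilon$. Every point of $\operatorname{conv}TY$ lies within $\delta/2$ of $\operatorname{conv}Y$. The same net is therefore a weak $(\varepsilon,\delta)$-net for $(P,\mu)$. $\square$

*Proof of Corollary 3.1.* Let $p=2+\log d$, so that $2<p\le4\log d$ and $d^{1/p}\le e$. On $\mathbb R^d$,
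$$\|x\|_\infty\le\|x\|_p\le e\|x\|_\infty,\qquad\|x\|_{p'}\le\|x\|_1\le e\|x\|_{p'}.$$
Apply Theorem 3.1 with radius $\delta/e$, to $P/e\subset\ell_p^d$ in the first case and to $P\subset\ell_{p'}^d$ in the second. $\square$

## 6. Lower bounds

### 6.1. A common configuration

We first note that lower bounds pass from a subspace to the whole space.

**Lemma 6.1.** *If $T:E\to X$ is linear and $\|u\|/A\le\|Tu\|\le\|u\|$ for all $u$, then $N_X(\varepsilon,\delta)\ge N_E(\varepsilon,2A\delta)$.*

*Proof.* Given $P\subset B_E$, take a weak $(\varepsilon,\delta)$-net for $TP$. Discard the net points that are farther than $\delta$ from $\operatorname{conv}TP$. Replace each remaining point $z$ by some $u\in\operatorname{conv}P$ with $\|z-Tu\|\le\delta$. If $z$ is within $\delta$ of $\operatorname{conv}TY$, then $u$ is within $2A\delta$ of $\operatorname{conv}Y$. $\square$

Let $m$ and $h$ be positive integers and let $d=mh$. Let $\mu$ be the uniform measure on $Q=\{\pm d^{-1/2}\}^d$, and let $|\cdot|$ be the Euclidean norm. Hoeffding's inequality gives, for $v\ne0$ and $t>0$,
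$$\mu\{x:\langle x,v\rangle\ge t\}\le\exp\big(-dt^2/(2|v|^2)\big).\tag{4}$$
Put
$$\beta=\frac1{10\sqrt h},\qquad R=\sqrt\beta,\qquad J=\frac{d\beta}8=\frac{m\sqrt h}{80}.$$
Call $z\in\mathbb R^d$ *long* if $|z|>R$, and *short* otherwise. We need three facts.

(a) For $u\in Q$, let $H_u=\{x\in Q:\langle u,x\rangle\ge\beta\}$. If $h$ is at least a suitable absolute constant $h_0$, then $\mu(H_u)\ge(2/5)^m$.

To see this, split the coordinates into $m$ blocks of size $h$. By the central limit theorem, a sum of $h$ random signs is at least $\sqrt h/10$ with probability at least $2/5$ when $h$ is large. If this happens for the signs of $u_jx_j$ in every block, then $x\in H_u$.

(b) For long $z$, the set $C_z=\{x\in Q:\langle x,z\rangle\ge|z|R/2\}$ has measure at most $e^{-J}$, by (4). Projecting onto the direction of $z$ shows that $z$ is at distance greater than $R/2$ from $\operatorname{conv}(Q\setminus C_z)$.

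(c) For short $z$, the set $\{u\in Q:\langle u,z\rangle\ge\beta/2\}$ has measure at most $e^{-J}$, by (4).

So long net points can be avoided by deleting small caps, and short ones by passing to a well-chosen $H_u$.

### 6.2. Arbitrary infinite-dimensional spaces

*Proof of Theorem 3.2.* Dvoretzky's theorem [6] states in particular that $X$ contains a $2$-isomorphic copy of every $\ell_2^d$. By Lemma 6.1, it suffices to find $d$ such that
$$\log N_{\ell_2^d}(\varepsilon,\eta)\ge c\log(1/\varepsilon)/\eta,\qquad\text{where }\eta=4\delta\le1/2.$$
Take $m=\lfloor\log_4(1/\varepsilon)\rfloor\ge1$ and $h=\lfloor1/(400\eta^2)\rfloor$. Enlarge $h_0$ so that $\sqrt{h_0}\ge160\log10$.

Suppose first that $h\ge h_0$. Then $R\ge\beta\ge2\eta$. Let $F\subset\mathbb R^d$ have at most $10^{-m}e^J$ points. By (c), some $u\in Q$ satisfies $\langle u,z\rangle<\beta/2$ for every short $z\in F$. Set
$$Y=H_u\setminus\bigcup_{z\in F\text{ long}}C_z.$$
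By (a) and (b),
$$\mu(Y)\ge(2/5)^m-10^{-m}\ge4^{-m}\ge\varepsilon.$$
Short points of $F$ are at distance greater than $\beta/2\ge\eta$ from $\operatorname{conv}Y$. Long points are at distance greater than $R/2\ge\eta$. So $F$ is not a weak $(\varepsilon,\eta)$-net, and
$$\log N_{\ell_2^d}(\varepsilon,\eta)\ge J-m\log10\ge m\sqrt h/160\ge c\log(1/\varepsilon)/\eta.$$

If $h<h_0$, then $\eta$ is bounded below by an absolute constant. Take the uniform measure on $\lfloor1/\varepsilon\rfloor$ orthonormal vectors. Each singleton has measure at least $\varepsilon$, and the mutual distances are $\sqrt2>2\eta$. Every net thus has at least $\lfloor1/\varepsilon\rfloor\ge\varepsilon^{-1/2}$ points, which suffices. $\square$

### 6.3. Spaces of type $p$

The argument above needs only a small fraction of the directions $u$. We now modify the norm so that distances in these directions become larger.

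We use the following facts about the complex interpolation norm $\|\cdot\|_\theta$ between two norms $\|\cdot\|_0$ and $\|\cdot\|_1$ on $\mathbb C^d$ ([4], Theorems 4.1.2 and 5.1.2). A linear map with norms $A_0$ and $A_1$ at the endpoints has norm at most $A_0^{1-\theta}A_1^\theta$ at $\theta$. In particular, $\|y\|_\theta\le\|y\|_0^{1-\theta}\|y\|_1^\theta$. Vector-valued $L_1$ and $L_2$ spaces interpolate isometrically to the vector-valued $L_p$ space with $1/p=1-\theta/2$.

*Proof of Theorem 3.3.* Let $\theta=2/p'\in(0,1)$. Use the configuration of Section 6.1 with $m=1$ and $h=d$ large, so that $J=\sqrt d/80$.

*Choice of directions.* Halfspaces have VC dimension $d+1$, so by Sauer's lemma they cut out at most $2^{(d+1)^2}$ subsets of $Q$. Let $U$ be a multiset of $\lceil(d+1)^2e^{2J}\rceil$ independent samples from $\mu$. By Hoeffding's inequality and a union bound, we can fix $U$ so that the proportion of $U$ in every halfspace exceeds its $\mu$-measure by at most $e^{-J}$. For large $d$ we have $|U|\le e^{\sqrt d}$.

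Put $A=d^{1/4}/2$ and
$$P=\{x\in Q:|\langle u,x\rangle|\le1/A\text{ for all }u\in U\}.$$
By (4), $\mu(Q\setminus P)\le2e^{\sqrt d}e^{-2\sqrt d}\le1/20$ for large $d$.

*The space.* Extend $\langle u,\cdot\rangle$ linearly to $\mathbb C^d$, and define
$$\|y\|_0=\max\Big(|y|,\ A\max_{u\in U}|\langle u,y\rangle|\Big),\qquad\|y\|_1=|y|.$$
Let $E_d$ be $(\mathbb C^d,\|\cdot\|_\theta)$, regarded as a real space. Interpolation shows that $P\subset B_{E_d}$ and that
$$\|y\|_\theta\ge|y|,\qquad\|y\|_\theta\ge A^{1-\theta}|\langle u,y\rangle|\quad(u\in U).\tag{5}$$
The map $(y_i)\mapsto\sum_i\sigma_iy_i$ is a contraction from $\ell_1$ to $L_1$ for the norm $\|\cdot\|_0$, and from $\ell_2$ to $L_2$ for the norm $\|\cdot\|_1$. Hence $E_d$ has type $p$ with constant $1$. Summing $p$th powers shows that the same holds for the $\ell_p$-sum $X$ of the spaces $E_d$.

*The lower bound.* Let $F\subset E_d$ have at most $e^J/20$ points, and let $F'$ be the set of their real parts. By (c) and the choice of $U$, each short $z\in F'$ satisfies $\langle u,z\rangle\ge\beta/2$ for at most a proportion $2e^{-J}$ of $U$. So some $u\in U$ has $\langle u,z\rangle<\beta/2$ for all short $z\in F'$. The set
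$$Y=(P\cap H_u)\setminus\bigcup_{z\in F'\text{ long}}C_z$$
has $\mu(Y)\ge2/5-1/20-1/20>1/4$, so it contains more than a quarter of $P$.

Taking real parts does not increase the right-hand sides in (5). Therefore, in $E_d$,
$$\operatorname{dist}(F,\operatorname{conv}Y)>\min\Big(\frac R2,\ \frac{A^{1-\theta}\beta}2\Big)\ge\delta_d:=\frac{d^{-(1+\theta)/4}}{40}.$$
It follows that $N_{E_d}(1/4,\delta_d)>e^{\sqrt d/80}/20$.

Given a small $\delta$, take the largest $d$ with $\delta_d\ge2\delta$. Then $\sqrt d$ has order $\delta^{-2/(1+\theta)}=\delta^{-2p/(3p-2)}$. Lemma 6.1, applied to the isometric inclusion $E_d\subset X$, completes the proof. $\square$

## 7. Conclusion

For $\varepsilon\le1/4$ and $\delta\le1/8$, dimension-free weak nets in infinite-dimensional $L_p$ spaces, $1<p<\infty$, have optimal size $(1/\varepsilon)^{\Theta_p(1/\delta)}$. By Theorem 3.2, no infinite-dimensional space admits a smaller order in the exponent. The upper bound uses the geometry of the space only through the probe, so it holds wherever Assumption 3.1 can be verified with constants independent of $P$.

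Two questions remain open. For general spaces of type $p<2$, the worst-case power of $1/\delta$ in $\log N_X$ lies between $2p/(3p-2)$, by Theorem 3.3, and $p'$, by [9]. We also do not know whether the conclusion of Theorem 3.1 holds in every space of type $2$.

## APPENDIX

### A.1. Moments of stable variables

**Lemma A.1.** *Let $1<r\le2$ and $b=(1+r)/2$. If $Ee^{it\zeta}=e^{-|t|^r}$, then $(E|\zeta|^b)^{1/b}\le K_0E|\zeta|$ for an absolute constant $K_0$.*

*Proof.* For $v\in\{1,b\}$, put $I_v=\int_0^\infty(1-\cos t)\,t^{-1-v}\,dt$. Since $1\le v\le3/2$, this lies between two positive absolute constants. A change of variables gives
$$I_v|y|^v=\int_0^\infty(1-\cos ty)\,t^{-1-v}\,dt.$$
Taking expectations,
$$I_v\,E|\zeta|^v=\int_0^\infty(1-e^{-t^r})\,t^{-1-v}\,dt=\frac{\Gamma(1-v/r)}v,$$
where $\Gamma$ now denotes the gamma function. We have $1-1/r=(r-1)/r$ and $1-b/r=(r-1)/(2r)$. Moreover, $y\,\Gamma(y)\in[1/2,1]$ for $0<y\le1$. Thus both $E|\zeta|$ and $E|\zeta|^b$ are within absolute constant factors of $1/(r-1)$. Finally,
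$$(E|\zeta|^b)^{1/b}\le\max\big(1,E|\zeta|^b\big)\le C/(r-1).\qquad\square$$
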